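\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{innerint}{Theorem}
\newenvironment{inttheorem}[1]{\renewcommand\theinnerint{#1}\innerint}{\endinnerint}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\init}{in}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\Mod}{\mathfrak{Mod}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}

\begin{document}

\title{THE ARTINIAN CONJECTURE \\ FOR ALGEBRAIC THEORIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushright}
\emph{Grau, teurer Freund, ist alle Theorie,\\
Und gr\"un des Lebens goldner Baum.}\\
Goethe, \emph{Faust}
\end{flushright}

\begin{abstract}
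\noindent
We determine when the functors on an algebraic theory form a locally noetherian category, for every theory that is generated by a finite algebra and satisfies a non-trivial congruence identity. This happens precisely when there is a Mal'cev term and, in each subalgebra of the generating algebra, the commutator of two join-irreducible congruences is always zero or one of the two. For varieties of groups and of associative rings, the question is settled with no finiteness hypothesis.
\end{abstract}

\bigskip

\noindent
The central finiteness problem in the theory of functor categories was for a long time the \emph{artinian conjecture} of Lannes and Schwartz. In its dual form, it asserts that subfunctors of a finitely generated functor between vector spaces over a finite field are finitely generated. It was proved by Putman \& Sam \cite{PS} and Sam \& Snowden \cite{SS}, for functors on the free modules over any finite ring. The target may be any locally noetherian Grothendieck category; see Djament \cite{Dj} and Krause \cite{Krause}. Over infinite commutative rings, Djament \& Touz\'e \cite{DT} obtain a substitute for functors with finite-dimensional values.

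The classification of functors, meanwhile, has left additive sources behind. Hartl \& Vespa \cite{HV} described the quadratic functors on an arbitrary pointed algebraic theory $C$, and Xantcha \cite{X} identified all functors on $C$ with modules over a \emph{labyrinth category}. Such a description does not tell whether these modules are noetherian, and hence whether finitely generated functors have resolutions of finite type. Apart from modules, the familiar positive cases are the theories of sets, of pointed sets and of Boolean algebras \cite{SS}. We are not aware of an earlier criterion for general theories.

We ask, then, for which theories the artinian conjecture is true. Let $\V$ be a variety of algebras and $C$ the category of its finitely generated free algebras. Call $\V$ \textbf{noetherian} if $\Fun(C,D)$ is locally noetherian for every locally noetherian Grothendieck category $D$.

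We shall suppose that $\V$ has a \emph{congruence identity}: the congruence lattices of its members satisfy some identity which fails in some lattice. The modular law is one, so groups, rings, Lie algebras, modules, loops, lattices and Heyting algebras are all included, with any additional operations. The answer involves the commutator $[\alpha,\beta]$ of congruences. This is the usual commutator for normal subgroups, and $IJ+JI$ for ideals. A finite algebra will be called \textbf{selective} if
$$
[\alpha,\beta]\in\{0,\alpha,\beta\}
$$
for all join-irreducible congruences $\alpha$ and $\beta$, equal or not.

\begin{inttheorem}{\ref{T: Main}}
Let $\V$ be generated by a finite algebra $A$ and have a congruence identity. The following are equivalent.
\begin{itemize}
\item[(a)] $\V$ is noetherian.
\item[(b)] $\Fun(C,\Mod_R)$ is locally noetherian for some non-zero ring $R$.
\item[(c)] For each $m$, substitution well-quasi-orders the $m$-tuples of terms.
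\item[(d)] For each $m$, there are finitely many $m$-tuples of terms up to mutual substitution.
\item[(e)] $\V$ has a Mal'cev term, and every subalgebra of $A$ is selective.
\end{itemize}
\end{inttheorem}

In particular, the answer is independent of the coefficients, and it can be read off from the operation tables of $A$. For modules all commutators vanish, which gives back the theorem of Putman, Sam and Snowden. The variety of unital rings generated by $\Z/m$ is noetherian exactly when $m$ is cube-free. For the two classical pointed theories, all subvarieties can be treated.

\begin{inttheorem}{\ref{T: Groups}}
A variety of groups is noetherian if and only if it is abelian and of finite exponent.
\end{inttheorem}

\begin{inttheorem}{\ref{T: Rings}}
A variety of associative rings, not assumed unital, is noetherian if and only if it is locally finite, its finite nilpotent members have zero multiplication, and for no prime $p$ does it contain the ring of upper triangular $2\times2$ matrices over $\FF_p$.
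\end{inttheorem}

The free module of rank $n$ is a power of a fixed module, and the known proofs of the artinian conjecture depend on this. Other free algebras may have doubly exponential size and no such decomposition. We show that, under (e), they are retracts of iterated fibre products of bounded height, and that this suffices (Sections \ref{S: Trees} and \ref{S: Selective}). When (e) fails, we produce either bilinear expressions of unbounded rank or cycles that cannot be wound round one another (Sections \ref{S: Rank} and \ref{S: Winding}).

Several ingredients are borrowed. The passage to leading terms is the Gr\"obner method of \cite{SS,PS,Dj}. The marking of first occurrences in Higman's Lemma is found in \cite{AMM,SS}, and a different category of trees was proved noetherian by Barter \cite{Barter}. Winding numbers of crowns were used by Cavallo \& Sattler \cite{CS} to construct sieves for the theory of distributive lattices; Lemma \ref{L: Lattice} adapts their construction. For discriminator algebras, (d) goes back to Lehtonen \& Szendrei \cite{LS}. Conditions akin to selectivity appear in Idziak's work on decidability \cite{Idziak}.

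\section{Algebraic Theories}

We write $F_n$ for the free algebra of $\V$ on $x_1,\dots,x_n$. The variety is \textbf{locally finite} if each $F_n$ is finite, as is the case when it is generated by a finite algebra. No zero object is required in what follows.

An arrow $F_m\to F_n$ is the same as a tuple $u\in F_n^m$. The \textbf{instances} of $u$ are its images under homomorphisms $F_n\to F_{n'}$. Condition (c) above reads:
\begin{itemize}
\item[(W)] For each $m$ and each infinite sequence $u_1,u_2,\dots$ of $m$-tuples, there are $i<j$ such that $u_j$ is an instance of $u_i$.
\end{itemize}

For an object $M\in D$ and a set $E$, let $M[E]$ be the direct sum of copies of $M$ indexed by $E$. When $D$ is locally noetherian, Yoneda's Lemma shows that the functors
$$
P_{M,m}\colon F_n\mapsto M[F_n^m], \qquad M \text{ noetherian},\quad m\geq0,
$$
generate $\Fun(C,D)$. To prove $\V$ noetherian, it is enough to prove that these are noetherian objects.

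A \textbf{polynomial} of an algebra $S$ is an operation obtained from a term by fixing some arguments in $S$. A map $S^n\to S^m$ is polynomial if its components are.

\begin{lemma} \label{L: W}
If $\Fun(C,\Mod_R)$ is locally noetherian for some ring $R\neq0$, then \textup{(W)} holds. If \textup{(W)} holds, then $\V$ is locally finite and has the following property.
\begin{itemize}
\item[\textup{(P)}] For every finite $S\in\V$, every $m$, and every infinite sequence of polynomial maps $u_i\colon S^{n_i}\to S^m$, there are $i<j$ and a polynomial map $\varphi\colon S^{n_j}\to S^{n_i}$ such that $u_j=u_i\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
The instances of $u_1,\dots,u_i$ span a subfunctor of the finitely generated functor $F_n\mapsto R[F_n^m]$. These subfunctors form an ascending chain, whose stabilisation gives (W).

Assume (W). Among the tuples $(x_1,\dots,x_n,t)$ with $t\in F_n$, none is an instance of another, so $F_n$ is finite. For (P), let the tuple $s$ list the elements of $S$, and write $u_i(y)=t_i(s,y)$ for a tuple of terms $t_i$. Apply (W) to the tuples $(x,t_i(x,y))$. The resulting substitution fixes the variables $x$. Putting $x=s$ turns it into the required $\varphi$.
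\end{proof}

\section{Trees of Algebras} \label{S: Trees}

In this section $\V$ is any locally finite variety, and all algebras are finite members of $\V$. An algebra with at most $s$ elements is a quotient of $F_s$ (or empty), so there are finitely many up to isomorphism. We tacitly keep one from each class.

\begin{definition}
Fix $s$, and let $|H|\leq s$. The only \textbf{tree of height $0$} over $H$ is the identity $H\to H$. A \textbf{tree of height $h+1$} over $H$ is a fibre product
$$
B_1\times_H\cdots\times_H B_k\to H, \qquad k\geq1,
$$
of composites $B_i\to H_i\to H$, where $|H_i|\leq s$ and $B_i\to H_i$ is a tree of height $h$. We say that these trees have \textbf{nodes of size at most $s$}.
\end{definition}

There is no bound on $k$. A tree of height $h$ is also one of height $h+1$.

Fix $m\geq0$. A \textbf{marked} algebra over $H$ is a homomorphism $B\to H$ together with an element $b\in B^m$. Two marked algebras are of the same \textbf{kind} if there are homomorphisms over $H$ in both directions preserving the marks.

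\begin{definition}
A family $(B_\lambda\to H)$ is \textbf{orderly} if the marked algebras $(B_\lambda,b)$ are of finitely many kinds, and the sets $B_\lambda^m$ can be totally ordered so that the following relation is a well-quasi-order. Put $(\lambda,b)\preceq(\lambda',b')$ if the two are of the same kind and some homomorphism $B_\lambda\to B_{\lambda'}$ over $H$ induces a strictly increasing map $B_\lambda^m\to B_{\lambda'}^m$ sending $b$ to $b'$.
\end{definition}

\begin{lemma} \label{L: Orderly}
If $(B_\lambda\to H)$ is orderly, so is the family of fibre products $B_{\lambda_1}\times_H\cdots\times_H B_{\lambda_k}$, indexed by non-empty words $\lambda_1\cdots\lambda_k$.
\end{lemma}

\begin{proof}
A marked fibre product determines a word of marked factors. Suppose that the same set of kinds occurs in two such words. Each factor of the second then receives a marked homomorphism from some factor of the first, and these assemble into a marked homomorphism between the fibre products. By symmetry, the fibre products are of the same kind. There are thus finitely many kinds.

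Order the $m$th power of a fibre product lexicographically, as a subset of $B_{\lambda_1}^m\times\cdots\times B_{\lambda_k}^m$. In each word, flag the first occurrence of each kind. Given an infinite sequence of marked fibre products, we may assume that all the words have the same set of kinds. By Higman's Lemma \cite{Higman}, there are an earlier word $q_1\cdots q_k$, a later word $q'_1\cdots q'_l$, and a strictly increasing, flag-preserving map $f$ of positions with $q_i\preceq q'_{f(i)}$. Every flagged position of the later word lies in the image of $f$.

We define a homomorphism between the two fibre products by components. At a position $f(i)$, use the homomorphism witnessing $q_i\preceq q'_{f(i)}$. At any other position $j$, the kind of $q'_j$ first occurs at some $f(i)<j$; use any marked homomorphism $q_i\to q'_j$ over $H$.

The resulting homomorphism preserves the marks. Its components before $f(i)$ depend only on the factors before $i$. So if two $m$-tuples first differ in factor $i$, their images first differ in factor $f(i)$, and in the same sense.
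\end{proof}

A finite family is orderly, and so is a finite union of orderly families. Composition with a fixed homomorphism $H'\to H$ preserves orderliness. By induction, the trees over $H$ of height $h$, with nodes of size at most $s$, form an orderly family.

\begin{theorem} \label{T: Trees}
Let $\V$ be locally finite. Suppose there are $h$ and $s$ such that each $F_n$, for $n\geq1$, is a quotient of a tree of height $h$ with nodes of size at most $s$. Then $\V$ is noetherian, and for each $m$ there are finitely many $m$-tuples of terms up to mutual substitution.
\end{theorem}

\begin{proof}
Being free, $F_n$ is a retract of such a tree. A tuple in $F_n$ determines a marked tree by way of the section. If two tuples determine marked trees of the same kind, each is an instance of the other. This proves the second assertion.

Let $G\subseteq P_{M,m}$ be a subfunctor. For a finite algebra $B$, let $G(B)\subseteq M[B^m]$ be the sum of the images of the $G(F_n)$ under all homomorphisms $F_n\to B$. This extends $G$ to a functor on finite algebras. Its values on our trees determine those on their retracts $F_n$, for $n\geq1$. The value at $F_0$ may be ignored, as $M[F_0^m]$ is noetherian.

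For a marked tree $(B,b)$, define $\init_b G(B)\subseteq M$ as the image of
$$
G(B)\cap M[\{b'\in B^m \mid b'\leq b\}]
$$
under projection on the summand indexed by $b$. Two properties are immediate. If $(B,b)\preceq(B',b')$, then $\init_b G(B)\subseteq\init_{b'}G(B')$. If $G\subseteq G'$ and $\init_bG(B)=\init_bG'(B)$ for all $b$, then $G(B)=G'(B)$, by induction along the finite ordered set $B^m$.

Were $P_{M,m}$ not noetherian, there would be subfunctors $G_1\subset G_2\subset\cdots$ and marked trees $(B_i,b_i)$ with
$$
\init_{b_i}G_i(B_i)\subsetneq\init_{b_i}G_{i+1}(B_i).
$$
Some infinite subsequence of these trees lies over a single $H$ and increases for $\preceq$. For $i<j$ in the subsequence,
$$
\init_{b_i}G_i(B_i)\subsetneq\init_{b_i}G_{i+1}(B_i)\subseteq\init_{b_j}G_j(B_j).
$$
This gives an infinite strictly ascending chain in $M$, which is impossible.
\end{proof}

\section{Selective Algebras} \label{S: Selective}

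We recall the commutator from Freese \& McKenzie \cite{FM}, Chapters 3 and 4. In a congruence modular variety, $[\alpha,\beta]$ is symmetric, lies below $\alpha\wedge\beta$, and distributes over joins. It commutes with taking images under surjections, the image of $\alpha$ in $B/\eta$ being $\bar\alpha=(\alpha\vee\eta)/\eta$. It is the least congruence $\delta$ satisfying the \emph{term condition}
\begin{equation} \label{E: TC}
r(x,z)\equiv r(x,z') \pmod\delta \quad\Longrightarrow\quad r(x',z)\equiv r(x',z')\pmod\delta
\end{equation}
for all polynomials $r$, all $\alpha$-related tuples $x,x'$, and all $\beta$-related tuples $z,z'$.

In this section and the next, $\V$ has a \textbf{Mal'cev term} $d$, meaning that $d(x,y,y)=x=d(y,y,x)$. Congruences then permute, and $\V$ is congruence modular. The congruence $\Cg(x,y)$ generated by a pair consists of the pairs $(k(x),k(y))$, with $k$ a unary polynomial.

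In a finite algebra, a congruence $\alpha$ is \textbf{join-irreducible} if it has a unique lower cover, denoted by $\alpha^-$. If moreover $\alpha\not\leq\eta$, then $\alpha\wedge\eta\leq\alpha^-$. By modularity, the interval from $\alpha\wedge\eta$ to $\alpha$ is isomorphic with that from $\eta$ to $\alpha\vee\eta$. Hence $\bar\alpha$ is join-irreducible, and its lower cover is the image of $\alpha^-$.

\begin{definition}
A pair of join-irreducible congruences is \textbf{bad} if
$$
0\neq[\alpha,\beta]\leq\alpha^-\wedge\beta^-.
$$
Thus a finite algebra is selective precisely when it has no bad pair.
\end{definition}

\begin{lemma} \label{L: Images}
Let $\eta$ be a congruence of a finite algebra.
\begin{itemize}
\item[(i)] If $(\alpha,\beta)$ is bad and $[\alpha,\beta]\not\leq\eta$, then $(\bar\alpha,\bar\beta)$ is bad.
\item[(ii)] If $\gamma,\gamma'$ are any congruences with $(\bar\gamma,\bar\gamma')$ bad, there is a bad pair $\alpha\leq\gamma$, $\beta\leq\gamma'$ with $\bar\alpha=\bar\gamma$ and $\bar\beta=\bar\gamma'$.
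\end{itemize}
Consequently, finite subdirect products and quotients of selective algebras are selective.
\end{lemma}

\begin{proof}
Part (i) follows from the remarks above. For (ii), write $\gamma$ as a join of join-irreducibles. Since $\bar\gamma$ is join-irreducible, one of them, $\alpha$, has image $\bar\gamma$. Choose $\beta$ likewise. The image of $[\alpha,\beta]$ is none of $0,\bar\alpha,\bar\beta$, so $[\alpha,\beta]$ is none of $0,\alpha,\beta$.
\end{proof}

Given a homomorphism $\pi\colon H\to B$ and a congruence $\gamma$ of $B$, we form the algebra
$$
E(H,\gamma)=\{(x,b)\in H\times B\mid \pi(x)\equiv b \pmod\gamma\}
$$
over $H$. The next lemma is a standard property of commuting congruences.

\begin{lemma} \label{L: Commuting}
If $[\alpha,\beta]=0$, then $(x,b,b')\mapsto(x,d(b,\pi(x),b'))$ is a surjective homomorphism
$$
E(H,\alpha)\times_H E(H,\beta)\to E(H,\alpha\vee\beta).
$$
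\end{lemma}

\begin{proof}
Let $t$ be a basic operation, and let $b\mathrel\alpha y\mathrel\beta b'$ be tuples. Put $p(X,Z)=t(d(X,y,Z))$, with $d$ applied componentwise, and
$$
r(X,Z)=d\big(p(X,Z),p(y,Z),p(y,b')\big).
$$
Since $r(y,y)=r(y,b')$, the term condition yields $r(b,y)=r(b,b')$. That is, $d(t(b),t(y),t(b'))=t(d(b,y,b'))$, and the map is a homomorphism.

Now let $y=\pi(x)$ and $c$ be congruent modulo $\alpha\vee\beta$. Choose $b'$ with $y\mathrel\beta b'\mathrel\alpha c$, and put $b=d(c,b',y)$, so that $b\mathrel\alpha y$. The polynomial $r(X,Z)=d(d(X,b',Z),Z,b')$ satisfies $r(b',y)=r(b',b')$. Hence $d(b,y,b')=r(c,y)=r(c,b')=c$.
\end{proof}

\begin{theorem} \label{T: Cover}
Let $\V$ have a Mal'cev term and be generated by a finite algebra $A$ whose subalgebras are all selective. Then $\V$ fulfils the hypothesis of Theorem \ref{T: Trees}.
\end{theorem}

\begin{proof}
Put $a=|A|$. The algebra $B=F_n$ is a finite subdirect product of subalgebras of $A$, hence selective. Define the \emph{depth} of a congruence to be the largest number of members in a chain of join-irreducibles below or equal to it. We need two bounds independent of $n$.

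First, all depths are at most $a$. Indeed, given join-irreducibles $\alpha_1<\dots<\alpha_l$, choose a projection to $A$ whose kernel does not contain $\alpha_1$. Since $\alpha_i\leq\alpha_{i+1}^-$, the images of the $\alpha_i$ increase strictly, in an algebra with at most $a$ elements.

Secondly, if $\alpha$ is join-irreducible, each $\alpha$-class contains at most $a$ classes of $\alpha^-$. For some projection kernel $\eta$ does not contain $\alpha$, and then $\alpha\wedge\eta\leq\alpha^-$.

We prove the following by induction on $h$. \emph{For each $r$ there is an $s$, independent of $n$, such that whenever $1\leq|H|\leq r$, $\pi\colon H\to B$ is a homomorphism, and $\gamma$ has depth at most $h$, the algebra $E(H,\gamma)$ is a quotient over $H$ of a tree of height $h$ with nodes of size at most $s$.}

If $\gamma=0$, then $E(H,\gamma)\cong H$; this covers $h=0$. Otherwise let $\alpha_1,\dots,\alpha_k$ be the maximal join-irreducibles below or equal to $\gamma$. Their join is $\gamma$. Being pairwise incomparable, they have $[\alpha_i,\alpha_j]=0$ for $i\neq j$, by selectivity. Repeated use of Lemma \ref{L: Commuting} gives a surjection
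\begin{equation} \label{E: Product}
E(H,\alpha_1)\times_H\cdots\times_HE(H,\alpha_k)\to E(H,\gamma).
\end{equation}

For each $x\in H$ and each $\alpha_i^-$-class inside the $\alpha_i$-class of $\pi(x)$, choose a pair $(x,b)$ with $b$ in that class. These pairs, at most $ar$ in number, generate a subalgebra $H_i\subseteq E(H,\alpha_i)$ with at most $|F_{ar}|$ elements. It maps to $H$ and to $B$ by the two projections, and
\begin{equation} \label{E: Step}
E(H_i,\alpha_i^-)\to E(H,\alpha_i),\qquad ((x,b),b')\mapsto(x,b'),
\end{equation}
is a surjection over $H$. Since $\alpha_i^-$ has depth at most $h-1$, its source is a quotient of a tree of height $h-1$ over $H_i$, with nodes of size bounded in terms of $h$ and $r$. A fibre product over $H$ of surjections over $H$ is surjective, so \eqref{E: Product} and \eqref{E: Step} complete the induction.

Finally, take $H=F_1$ and let $\gamma$ be the total congruence. Then $E(H,\gamma)=F_1\times F_n$, which maps onto $F_n$.
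\end{proof}

\section{The Obstruction of Rank} \label{S: Rank}

The bilinear form $y_1z_1+\dots+y_Nz_N$ cannot be obtained from one of smaller rank by a linear substitution. A bad pair gives rise to a similar family, although the substitutions are now arbitrary polynomial maps.

\begin{lemma} \label{L: Section}
Let $\mu$ be a minimal non-zero congruence of a finite algebra $S\in\V$. There is a unary polynomial $\sigma=\sigma^2$, congruent to the identity modulo $\mu$, with this property: if a unary polynomial $h$ takes all its values in one $\mu$-class, then $h\sigma$ is constant on every $\mu$-class.
\end{lemma}

\begin{proof}
Among the unary polynomials congruent to the identity modulo $\mu$, choose $\sigma$ with an image of least size. Passing to a power, we may assume it idempotent.

Suppose $s\mathrel\mu s'$ and $h\sigma(s)\neq h\sigma(s')$. These two values generate $\mu$, so there is a unary polynomial $k$ with $kh\sigma(s)=\sigma(s)$ and $kh\sigma(s')=\sigma(s')$. All values of $kh$ are congruent to $\sigma(s)$. Therefore
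$$
\sigma'(x)=d\big(\sigma(x),kh\sigma(x),\sigma(s)\big)
$$
is again congruent to the identity. It factorises through $\sigma$, and $\sigma'(s)=\sigma(s)=\sigma'(s')$, whereas $\sigma(s)\neq\sigma(s')$. Its image is thus smaller, a contradiction.
\end{proof}

\begin{theorem} \label{T: Rank}
If $\V$ has a Mal'cev term and satisfies \textup{(W)}, then all its finite members are selective.
\end{theorem}

\begin{proof}
Let $S\in\V$ be a smallest algebra with a bad pair $(\alpha,\beta)$, and put $\mu=[\alpha,\beta]$. By Lemma \ref{L: Images}(i), $\mu$ is the least non-zero congruence of $S$. The quotient $S/\mu$ is selective. Take $\sigma$ from Lemma \ref{L: Section}, and choose
$$
(a_0,a_1)\in\alpha\setminus\alpha^-,\qquad (b_0,b_1)\in\beta\setminus\beta^-.
$$
Since $\mu\leq\alpha^-\wedge\beta^-$, we may apply $\sigma$ to these four elements, and so assume that it fixes them. The two pairs generate $\alpha$ and $\beta$, respectively.

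Let $Q\subseteq S^{S\times S}$ be the algebra of binary polynomials in $y,z$. Let $\theta$ be the congruence of $Q$ given by pointwise congruence modulo $\mu$. Then $Q/\theta$ is a subdirect power of $S/\mu$, hence selective.

Evaluation at $(a_1,b_1)$ maps $Q$ onto $S$. It carries $\Cg(y,a_0)$ to $\alpha$ and $\Cg(z,b_0)$ to $\beta$. Lemma \ref{L: Images}(ii) supplies a bad pair
$$
\tilde\alpha\leq\Cg(y,a_0),\qquad\tilde\beta\leq\Cg(z,b_0),
$$
whose commutator has image $\mu$. By Lemma \ref{L: Images}(i), this commutator lies below $\theta$. Pick $(p,q)\in[\tilde\alpha,\tilde\beta]$ such that $o'=p(a_1,b_1)$ differs from $o=q(a_1,b_1)$. The polynomials $p$ and $q$ are everywhere congruent modulo $\mu$, and they agree when $y=a_0$ or $z=b_0$. Hence
$$
c(y,z)=d\big(p(\sigma y,\sigma z),q(\sigma y,\sigma z),o\big)
$$
satisfies
$$
c(a_0,z)=c(y,b_0)=o,\qquad c(a_1,b_1)=o'.
$$
All values of $d(p,q,o)$ lie in the $\mu$-class of $o$. By Lemma \ref{L: Section}, applied to one variable at a time, $c(y,z)$ depends only on the $\mu$-classes of $y$ and $z$.

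Write $s+t=d(s,o,t)$, an operation with neutral element $o$. Bracketing from the left, define
$$
u_n\colon S^{2n}\to S,\qquad u_n(y,z)=c(y_1,z_1)+\dots+c(y_n,z_n).
$$
This, too, depends only on the $\mu$-classes of its arguments.

Suppose $u_N=u_n\varphi$, with $\varphi$ polynomial and $N>|S|^{2n}$. Let $y^j\in S^N$ have $a_1$ in place $j$ and $a_0$ elsewhere, and form $z^j$ similarly from $b_1$ and $b_0$. By the pigeon-hole principle, $\varphi(y^1,z^j)=\varphi(y^1,z^l)$ for some $j\neq l$. The term condition gives
$$
\varphi(y^j,z^j)\equiv\varphi(y^j,z^l)\pmod\mu.
$$
But then $o'=u_N(y^j,z^j)=u_N(y^j,z^l)=o$. A sufficiently sparse subsequence of the $u_n$ therefore violates (P).
\end{proof}

\section{The Obstruction of Winding} \label{S: Winding}

It remains to produce the Mal'cev term. In this section, $\V$ has a congruence identity and satisfies (W), and so is locally finite.

The same device will be used three times. Let $n$ and $n'$ be multiples of $3$. Call $g\colon\Z/n'\to\Z/n$ a \textbf{winding} if it preserves residues modulo $3$ and each set $\{g(j),g(j+1)\}$ is contained in some $\{l,l+1\}$. The residues force $g(j+1)=g(j)+1$, so $n$ divides $n'$. Let $n$ run through the numbers $3p$, with $p$ prime. To contradict (P), it suffices to find polynomial maps
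$$
u_n\colon S^{\Z/n}\to S^m,
$$
with $S$ and $m$ fixed, such that every factorisation $u_{n'}=u_n\varphi$ yields a winding.

We require some of the tame congruence theory of Hobby \& McKenzie \cite{HM}. Let $\delta\prec\theta$ be a covering pair of congruences of a finite algebra $S$. A \emph{minimal set} $U$ is minimal among the images of unary polynomials not mapping $\theta$ into $\delta$. Its \emph{traces} are the classes of $\theta|_U$ that are not classes of $\delta|_U$. Their union is the \emph{body} $B$, and $T=U\setminus B$ is the \emph{tail}. The pair has one of five \emph{types}. These are the facts we use.

\begin{itemize}
\item[(T1)] $U$ is the image of an idempotent unary polynomial $e$. A unary polynomial $U\to U$ that does not map $\theta|_U$ into $\delta$ is a permutation, and polynomial permutations of $U$ preserve $B$ and $T$. For $(x,y)\in\theta\setminus\delta$, some unary polynomial $f\colon S\to U$ has $(f(x),f(y))\notin\delta$. The image of $U$ in $S/\delta$ is a minimal set for $0\prec\theta/\delta$. (Theorem 2.8, Lemmata 2.13 and 2.18.)

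\item[(T2)] In type 2, the implication \eqref{E: TC} holds for all $\theta$-related tuples $x,x'$ and $z,z'$. There is a ternary polynomial $q$ on $U$ with $q(x,x,x)=x$ and $q(b,b,x)=x=q(x,b,b)$ for $b\in B$, $x\in U$. Fixing any two arguments of $q$ in $B$ gives a permutation of $U$. (Theorem 5.7, Lemma 4.20.)

\item[(T3)] In types 3 and 4, the body is a single trace $\{0,1\}$. The operations induced on it by polynomials are all operations in type 3, and the monotone ones in type 4. Its lattice operations extend to polynomials on $U$ satisfying
$$
x\wedge1=1\wedge x=x\wedge x=x,\qquad x\wedge(x\wedge y)=x\wedge y,
$$
and $t\wedge0\equiv0\wedge t\equiv t\vee1\equiv t\pmod\delta$ for $t\in T$. (Lemmata 4.15 and 4.17.)

\item[(T4)] A locally finite variety with a congruence identity omits types 1 and 5. It is congruence modular if, in addition, all tails are empty. (Theorems 9.18 and 8.5.)
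\end{itemize}

In types 3 and 4, we have $x\wedge y\in T$ as soon as $x$ or $y$ lies in $T$. This is clear for $x\in B$. If $x\in T$ and $x\wedge y\in B$, then $x\wedge y=x\wedge(x\wedge y)\equiv x$, which is absurd. So the \textbf{guard}
$$
(\cdots((0\wedge x_1)\wedge x_2)\cdots)\wedge x_n
$$
of elements of $U$ equals $0$ if and only if they all lie in the body.

\begin{lemma} \label{L: Lattice}
$\V$ omits type 4.
\end{lemma}

\begin{proof}
Let $B$ be a body of type 4, and identify $B^{\Z/n}$ with the power set of $\Z/n$. Define a monotone map $B^{\Z/n}\to B^{\Z/3}$ by sending $X$ to its set of residues if $X$ is contained in some $\{j,j+1\}$, and to all of $\Z/3$ otherwise. Let $u_n$ consist of a polynomial extension of this map together with the guard, all variables being first acted on by $e$.

If $u_{n'}=u_n\varphi$, we may replace $\varphi$ by $e\varphi$. The guard ensures that $\varphi$ maps $B^{\Z/n'}$ into $B^{\Z/n}$, necessarily monotonically. It sends $\{j\}$ to some $\{g(j)\}$ with the same residue, and $\{j,j+1\}$ to some $\{l,l+1\}$. Thus $g$ is a winding.
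\end{proof}

\begin{lemma} \label{L: Test}
Let $\delta\prec\theta$ have type 3, let $K$ be a $\theta$-class, and let $E\subseteq K^n$. There are a polynomial map $\chi_E\colon S^n\to S^2$ and a value $v$, independent of $n$ and $E$, such that $\chi_E=v$ on $E$ and the following holds. If $\chi_E(x)=v$, there is a $y\in E$ with $x_i\equiv y_i\pmod\delta$ for every $i$ such that $x_i\in K$.
\end{lemma}

\begin{proof}
Fix a minimal set with body $\{0,1\}$. Consider the unary polynomials $f$ from $S$ to this minimal set that map $K$ into the body. By (T1), they separate the $\delta$-classes in $K$. Let the first component of $\chi_E$ be the guard of all the $f(x_i)$. Let the second be a polynomial in the $f(x_i)$ which, on Boolean vectors, equals $1$ exactly on those $(f(y_i))_{f,i}$ with $y\in E$. Take $v=(0,1)$.
\end{proof}

\begin{lemma} \label{L: Tails}
All tails are empty, and so $\V$ is congruence modular.
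\end{lemma}

\begin{proof}
Suppose not. After passing to a quotient, we have a finite $S\in\V$, a pair $0\prec\mu$ of type 2 or 3, and a minimal set $U=e(S)$ with body $B$ and tail $T\neq\emptyset$. In type 3, put $o=1$ and $x\cdot y=x\wedge y$. In type 2, take any $o\in B$ and put $x\cdot y=q(x,o,y)$. In either case, $o$ is neutral for this product on $U$. Let $N$ be the trace containing $o$.

\emph{Step 1: Some congruence has a class meeting $U$ in exactly $B$.}
We claim that no unary polynomial $f\colon U\to U$ has $f(b)\in B$ and $f(b')\in T$ with $b,b'\in B$. In type 3 this is clear, $B$ being a class of $\mu|_U$. In type 2, such an $f$ is not a permutation, so it is constant on traces. Then $q(x,f(x),f(b))$ is the identity on the trace of $b$, hence a permutation of $U$. Yet it sends $b'$ into $T$, by (T2). This proves the claim.

Elements related by the congruence generated by $B\times B$ are joined by chains of polynomial images of pairs from $B$. Applying $e$ to such a chain, we see that it cannot lead from $B$ to $T$.

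Let $\delta$ be maximal among the congruences with a class meeting $U$ in exactly $B$, and let $\theta$ cover $\delta$. The $\theta$-class $K$ of $o$ contains some $t\in T$. No element of $T$ is congruent to $o$ modulo $\delta$.

\emph{Step 2: The pair $\delta\prec\theta$ has type 3.}
Otherwise it has type 2, and we may exchange $o$ and $t$ in \eqref{E: TC}. If $0\prec\mu$ has type 3, then $t\wedge1=t\wedge t$ gives $1\wedge1\equiv1\wedge t$ modulo $\delta$, which is false.

Suppose $0\prec\mu$ has type 2. From $q(o,o,t)=q(t,t,t)$ we obtain $o\equiv q(t,t,o)$. The polynomial $r(X,Z)=q(q(X,o,Z),Z,o)$ thus has $r(o,t)\equiv o=r(o,o)$, whence $r(t,t)\equiv r(t,o)=t$. Put $k(x)=r(x,t)$. Then $k(o)\in B$. Also $k$ is constant on $N$, since $q(x,o,t)$ sends $o$ into $T$ and so is not a permutation. Hence $q(x,k(x),k(o))$ is the identity on $N$, and a permutation of $U$. But its value at $t$ is congruent to $q(t,t,o)\equiv o$, and lies in $B$. This is a contradiction.

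\emph{Step 3: The winding.}
For $J\subseteq\Z/n$, let $t_J$ be the point with $t$ on $J$ and $o$ elsewhere. Let $u_n$ have the following components, all variables being first acted on by $e$:
\begin{itemize}
\item for each $r\in\Z/3$, the product of the $x_j$ with $j\equiv r$, in any order and bracketing;
\item the map $\chi_E$ of Lemma \ref{L: Test}, for the set $E$ of all $t_{\{j\}}$;
\item the map $\chi_{E'}$, for the set $E'$ of all $t_{\{j,j+1\}}$.
\end{itemize}
Suppose $u_{n'}=u_n\varphi$. We may assume that the components $\varphi_i$ take values in $U$. Observe that a unary polynomial $\pi\colon U\to U$ which is non-constant on $N$ is a permutation, so that $\pi(o)\in B\subseteq K$ and
\begin{equation} \label{E: Tail}
\pi(t)\in T\cap K.
\end{equation}

Fix $j\in\Z/n'$, and let $\pi_i(x)$ be the value of $\varphi_i$ at the point with $x$ in place $j$ and $o$ elsewhere. The product of the $\pi_i(x)$ with $i\equiv j\pmod3$ equals $x$, so one of these $\pi_i$ is non-constant on $N$. By the property of $\chi_E$, at most one co-ordinate of $\varphi(t_{\{j\}})$ lies in $T\cap K$. By \eqref{E: Tail}, there is thus exactly one index $i=g(j)$ with $\pi_i$ non-constant on $N$, and $g(j)\equiv j\pmod3$.

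Let $\psi(x,y)$ be the value of $\varphi_{g(j)}$ at the point with $x$ in place $j$, $y$ in place $j+1$, and $o$ elsewhere. On $N$, the polynomial $\psi(x,o)$ is non-constant, while $\psi(o,y)$ is constant because $g(j)\neq g(j+1)$.

If $0\prec\mu$ has type 2, put $\pi(x)=\psi(x,x)$; by the term condition it agrees with $\psi(x,o)$ on $N$. In type 3, put $\pi(x)=\psi(x,x\vee1)$, which has the same property. In both cases $\psi(t,t)=\pi(t)\in T\cap K$. So co-ordinate $g(j)$ of $\varphi(t_{\{j,j+1\}})$ lies in $T\cap K$, and by symmetry so does co-ordinate $g(j+1)$. The property of $\chi_{E'}$ shows that $g$ is a winding.
\end{proof}

\begin{lemma} \label{L: Malcev}
$\V$ has a Mal'cev term.
\end{lemma}

\begin{proof}
By Mal'cev's theorem, it is enough that the congruences of the finite algebra $F_3$ permute. Suppose not. Let $S\in\V$ be a smallest algebra with non-permuting congruences, and $(\alpha,\beta)$ a minimal such pair. Any two congruences with non-zero meet permute, so $\alpha\wedge\beta=0$.

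\emph{Step 1: $\alpha$ and $\beta$ are atoms, and all atoms have type 3.}
If $0<\alpha'<\alpha$, the two minimality assumptions give
$$
\alpha\vee\beta=\alpha\circ(\alpha'\vee\beta)=\alpha\circ\alpha'\circ\beta=\alpha\circ\beta,
$$
so that $\alpha$ and $\beta$ permute. Hence $\alpha$ is an atom, and likewise $\beta$.

In a congruence modular variety, a congruence $\gamma$ with $[\gamma,\gamma]=0$ permutes with all others (\cite{FM}, Theorem 6.2). Thus $[\alpha,\alpha]\neq0\neq[\beta,\beta]$. Suppose some third atom has $[\gamma,\gamma]=0$. If $\gamma\leq\alpha\vee\beta$, then $\alpha\leq\beta\vee\gamma$ by modularity, and $[\alpha,\alpha]\leq[\alpha,\beta]\vee[\alpha,\gamma]=0$. So $\gamma\wedge(\alpha\vee\beta)=0$. But now
$$
\alpha\vee\beta\subseteq(\alpha\vee\gamma)\circ(\beta\vee\gamma)=\alpha\circ\beta\circ\gamma
$$
forces $\alpha\vee\beta=\alpha\circ\beta$. This excludes atoms of type 2.

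By Lemmata \ref{L: Lattice} and \ref{L: Tails}, each atom $\gamma$ has a two-element minimal set $U_\gamma$ of type 3. Let $\eta_\gamma$ identify the elements on which all unary polynomials $S\to U_\gamma$ agree. This is a congruence. It meets $\gamma$ trivially by (T1), and contains every other atom since $U_\gamma$ lies in one $\gamma$-class. Therefore $\bigwedge_\gamma\eta_\gamma=0$. Taking Boolean combinations, we find that every function $S^n\to U_\gamma$ depending only on $\eta_\gamma$-classes is polynomial.

\emph{Step 2: A forbidden element.}
Choose $a\mathrel\alpha o\mathrel\beta b$ such that no $w$ satisfies $a\mathrel\beta w\mathrel\alpha b$. We claim that no $w$ satisfies
\begin{equation} \label{E: Forbidden}
w\mathrel{\eta_\alpha}a,\qquad w\mathrel{\eta_\beta}b,\qquad w\mathrel{\eta_\gamma}o\quad(\gamma\neq\alpha,\beta).
\end{equation}
Put $\alpha^*=\bigwedge_{\gamma\neq\alpha}\eta_\gamma\geq\alpha$ and $\beta^*=\bigwedge_{\gamma\neq\beta}\eta_\gamma\geq\beta$, so that $\alpha^*\wedge\beta^*=0$. A solution of \eqref{E: Forbidden} has $a\mathrel{\beta^*}w\mathrel{\alpha^*}b$. By modularity,
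$$
(w,b)\in\alpha^*\wedge(\alpha\vee\beta^*)=\alpha,
$$
and symmetrically $(a,w)\in\beta$. This proves the claim.

\emph{Step 3: The winding.}
For $X,Y\subseteq\Z/n$, let $a_X$ have $a$ on $X$ and $o$ elsewhere, and define $b_Y$ similarly. Say that $x\in S^{\Z/n}$ \emph{realises} $(X,Y)$ if
$$
x\mathrel{\eta_\alpha}a_X,\qquad x\mathrel{\eta_\beta}b_Y,\qquad x\mathrel{\eta_\gamma}(o,\dots,o)\quad(\gamma\neq\alpha,\beta).
$$
If $X$ and $Y$ are disjoint, the point with $a$ on $X$, $b$ on $Y$ and $o$ elsewhere does so. If they meet, no point does, by Step 2.

Let $Y_j$ be the complement of $\{j,j+1\}$. Let the components of $u_n$ be the indicator functions, with values in the appropriate $U_\gamma$, of these conditions:
\begin{itemize}
\item for each $r\in\Z/3$, that $x\mathrel{\eta_\alpha}a_{\{j\}}$ for some $j\equiv r$;
\item that $x\mathrel{\eta_\beta}b_{Y_j}$ for some $j$;
\item for each atom $\gamma\neq\alpha,\beta$, that $x\mathrel{\eta_\gamma}(o,\dots,o)$.
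\end{itemize}
Suppose $u_{n'}=u_n\varphi$. Then $\varphi(a_{\{j\}})\mathrel{\eta_\alpha}a_{\{g(j)\}}$ for some $g(j)\equiv j\pmod3$, and $\varphi(b_{Y_j})\mathrel{\eta_\beta}b_{Y_l}$ for some $l$. For $i\in\{j,j+1\}$, there is a point realising $(\{i\},Y_j)$. Since $\varphi$ preserves congruences, its image realises $(\{g(i)\},Y_l)$. Hence $g(i)\in\{l,l+1\}$, and $g$ is a winding.
\end{proof}

\section{The Classification}

Lemmata \ref{L: W} and \ref{L: Malcev} combine with Theorem \ref{T: Rank} into a necessary condition, in which no finite generating algebra is assumed.

\begin{theorem} \label{T: Necessary}
Let $\V$ have a congruence identity. If \textup{(W)} holds, in particular if $\Fun(C,\Mod_R)$ is locally noetherian for some $R\neq0$, then $\V$ is locally finite, has a Mal'cev term, and all its finite members are selective.
\end{theorem}

\begin{theorem} \label{T: Main}
Let $\V$ be generated by a finite algebra $A$ and have a congruence identity. The following are equivalent.
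\begin{itemize}
\item[(a)] $\V$ is noetherian.
\item[(b)] $\Fun(C,\Mod_R)$ is locally noetherian for some non-zero ring $R$.
\item[(c)] For each $m$, substitution well-quasi-orders the $m$-tuples of terms.
\item[(d)] For each $m$, there are finitely many $m$-tuples of terms up to mutual substitution.
\item[(e)] $\V$ has a Mal'cev term, and every subalgebra of $A$ is selective.
\end{itemize}
\end{theorem}

\begin{proof}
Plainly (a) implies (b), and (d) implies (c). Lemma \ref{L: W} leads from (b) to (c), and Theorem \ref{T: Necessary} from (c) to (e). By Theorems \ref{T: Cover} and \ref{T: Trees}, (e) implies both (a) and (d).
\end{proof}

When these conditions hold and $R$ is a field, every finitely generated functor has a resolution by finitely generated projectives, and the $\mathrm{Ext}$ groups between two such functors are finite-dimensional in each degree. For pointed $C$, the equivalence of \cite{X} turns (e) into a criterion for the modules over the labyrinth category to be locally noetherian.

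\section{The Case of Groups and Rings}

A selective, soluble algebra is abelian. Indeed, solubility excludes $[\beta,\beta]=\beta$ for $\beta\neq0$, so every join-irreducible $\beta$ has $[\beta,\beta]=0$. An equality $[\alpha,\beta]=\alpha$ would give $\alpha\leq\beta$, and then $\alpha\leq[\beta,\beta]=0$. All commutators therefore vanish.

\begin{theorem} \label{T: Groups}
A variety of groups is noetherian if and only if it is abelian and of finite exponent.
\end{theorem}

\begin{proof}
An abelian variety of finite exponent is generated by a finite cyclic group, and Theorem \ref{T: Main} applies. Conversely, by Theorem \ref{T: Necessary}, a noetherian variety is locally finite and its finite soluble members are abelian. Every finite non-abelian group has a soluble non-abelian subgroup (Miller \& Moreno \cite{MM}), so the variety is abelian.
\end{proof}

\begin{theorem} \label{T: Rings}
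A variety of associative rings, not assumed unital, is noetherian if and only if it is locally finite, its finite nilpotent members have zero multiplication, and for no prime $p$ does it contain the ring of upper triangular $2\times2$ matrices over $\FF_p$.
\end{theorem}

\begin{proof}
In the triangular ring, the ideals generated by the two diagonal matrix units form a bad pair. Necessity thus follows from Theorem \ref{T: Necessary} and the remark on soluble algebras.

Assume the three conditions, and let $A\in\V$ be finite with radical $N$. Then $N^2=0$. Lift a complete set of primitive orthogonal idempotents of $A/N$ to orthogonal idempotents $e_1,\dots,e_k$, and formally put $e_0=1-\sum e_i$.

For distinct $i,j\geq1$ we have $e_iAe_j=0$. Otherwise, take $x\neq0$ in it and a prime $p$ dividing the additive order of $x$; the subring $\Z e_i\oplus\Z e_j\oplus\Z x$ would reduce modulo $p$ to the triangular ring. So $A/N$ is a product of fields, and $N$ is the direct sum of the ideals $e_iNe_j$, for $0\leq i,j\leq k$.

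An ideal is the sum of its intersection with $N$ and of those $(e_i)$, $i\geq1$, which it contains. A join-irreducible ideal is therefore one of the $(e_i)$, or an ideal $I$ inside a single $e_jNe_l$. The product $(e_i)(e_j)$ is $(e_i)$ or $0$, according as $i=j$ or not. Each of $(e_i)I$ and $I(e_i)$ is $I$ or $0$. Since also $N^2=0$, the ring $A$ is selective.

It remains to find a finite ring generating $\V$, and for this it suffices to bound the size of the finite subdirectly irreducible members. Let $A$ be one. At most one $e_jNe_l$ is non-zero, and an $e_i$ with $i\geq1$ annihilating $N$ on both sides splits off a field as a direct factor. It follows that $k\leq1$. So $A/N$ is zero or a finite field, and $|A/N|\leq|F_1|$. Let $L$ be the ring obtained from $A/N$ by adjoining a unit over $\Z/|F_1|$. Then $N$ is zero or a module with simple socle over $L\otimes L$. Its character module is cyclic, whence $|N|\leq|L\otimes L|$. Theorem \ref{T: Main} now applies.
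\end{proof}

\section{Further Cases}

\begin{example}
Let $\V$ be the variety of unital rings generated by $\Z/m$, so that $F_n$ is the ring of polynomial functions $(\Z/m)^n\to\Z/m$. The join-irreducible ideals of $\Z/m$ are the non-zero ideals of its factors $\Z/p^k$, and the commutator is the product. There is a bad pair exactly when some $k\geq3$, for instance $\alpha=\beta=(p)$. So $\V$ is noetherian if and only if $m$ is cube-free.
\end{example}

\begin{example}
A finite Mal'cev algebra whose non-trivial subalgebras are all simple generates a noetherian variety. This covers the finite algebras with a discriminator term, and the finite loops without proper non-trivial subloops. A finite perfect group whose proper normal subgroups are central is also selective. It generates a noetherian variety once all its elements are added as constants, in contrast with Theorem \ref{T: Groups}.
\end{example}

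\begin{example}
Heyting algebras have a Mal'cev term, and their commutator is the meet. A finite one consists of the up-sets of a finite poset, and its congruences correspond to the down-sets. Selectivity says that two principal down-sets which meet are comparable; in other words, that every principal up-set is a chain. A finite Heyting algebra therefore generates a noetherian variety if and only if it satisfies $(x\to y)\vee(y\to x)=1$.
\end{example}

Neither hypothesis of Theorem \ref{T: Main} can be removed, as the last two examples show. We do not have a classification without them.

\begin{example}
For semilattices with a neutral element, $F_n=F_1^n$ is a tree of height $1$ over the trivial algebra. The variety is noetherian by Theorem \ref{T: Trees}, but has no Mal'cev term. The congruence identity is thus needed.
\end{example}

\begin{example}
Give the vertex set of each finite graph two operations. Let $d(x,y,z)$ be $z$ if $x=y$, and $x$ otherwise. Let $x*y$ be $y$ if $x$ and $y$ are adjacent, and $x$ otherwise. Every subset is a subalgebra, so these algebras generate a locally finite variety, with Mal'cev term $d$. They are simple or trivial, so all finite members of the variety are selective by Lemma \ref{L: Images}.

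On graphs, the term $d(d(x,y,u),d(x,y,v),v)$ equals $u$ if $x=y$, and $v$ otherwise. Terms may therefore be defined by cases. For $n\geq3$, let $w_n$ equal $x_2$ if $x_1,\dots,x_n$ are the consecutive vertices of an induced cycle, and $x_1$ otherwise. If $(x_1,w_{n'})$ is an instance of $(x_1,w_n)$, evaluation on the cycle of length $n'$ exhibits an induced cycle of length $n$ inside it, so $n=n'$. Hence (W) fails, and the finite generating algebra is needed as well.
\end{example}

\end{document}
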